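\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{trm}{Theorem}[section]
\newtheorem{lm}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[trm]{Definition}

\def\cR{\mathcal{R}}
\def\rr{\overline{\mathcal{R}}}
\def\mm{\overline{\mathcal{M}}}
\def\ZZ{\mathbb{Z}}
\def\im{\operatorname{Im}}

\begin{document}
\title{The Wirtinger slope of the moduli space of Prym curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An effective divisor on $\rr_g$ has three slopes $a/b_0'$, $a/b_0''$ and $a/b_0^{\mathrm{ram}}$. We show that the infimum of the Wirtinger slope $a/b_0''$ over all effective divisors has order exactly $1/g^2$. For the Prym-Brill-Noether divisor this slope is asymptotic to $8/g$, while the lower bound inherited from $\mm_g$ is exponentially small. More generally, every boundary coefficient of an effective divisor is $O(g^2a)$, and this order is reached simultaneously by $b_0''$ and all $b_i$ with $i\leq g/2$. As a consequence, we determine up to a constant how many Wirtinger covers a sweeping family of Prym curves can contain relative to its Hodge degree.
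\end{abstract}

\section{Introduction}

Since the work of Mumford \cite{Mum} and Beauville \cite{Bea}, Prym varieties have been studied through the moduli space
\[ \cR_g\coloneqq\{[C,\eta] \mid [C]\in\mathcal{M}_g,\ \eta\in \mathrm{Pic}^0(C)\ \textrm{of order two}\}. \]
Its birational geometry is governed by the effective divisors on the compactification $\rr_g$ of \cite{BCF} and \cite{FL}. We write the class of such a divisor as
\begin{equation}\label{class}
a\lambda-b_0'\delta_0'-b_0''\delta_0''-b_0^{\mathrm{ram}}\delta_0^{\mathrm{ram}}-\sum_{i=1}^{g-1}b_i\delta_i-\sum_{i=1}^{\lfloor g/2\rfloor}b_{i:g-i}\delta_{i:g-i}.
\end{equation}
The proofs that $\cR_g$ is of general type in \cite{FL}, \cite{Bru} and \cite{FJP} rest on divisors whose boundary coefficients are large compared to $a$. It is natural to ask how large these coefficients can be. This is the Prym version of the slope problem of Harris and Morrison \cite{HM}.

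Among the three coefficients lying over $\delta_0$, the coefficient $b_0''$ is special. The divisors $\Delta_0'$ and $\Delta_0^{\mathrm{ram}}$ each account for about half of the $4^g-1$ sheets of $\pi\colon\rr_g\to\mm_g$. By pullback and pushforward, their least slopes agree with the corresponding slope on $\mm_g$ up to a factor $4$. The divisor $\Delta_0''$ parametrizes Wirtinger covers, whose Prym varieties are the Jacobians of genus $g-1$, and it accounts for a single sheet. The same comparison then loses a factor $4^g-1$. Thus the slope bounds of \cite{HM} and \cite{Pan} only give $b_0''/a=O(g\cdot4^g)$.

In the other direction, Bud \cite[Theorem 1.1]{Bud} showed that for $g=\frac{r(r+1)}{2}$ the Prym-Brill-Noether divisor $\rr^r_g$ satisfies
\[ \frac{b_0''}{a}=\frac{g^2-g+2}{8(g+1)},\qquad \frac{b_i}{a}=\frac{(g-i)(g+i-1)}{2(g+1)}. \]
These ratios grow at most linearly in $g$. We close the gap between the linear example and the exponential bound. Define the \emph{Wirtinger slope}
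\[ s''(g)\coloneqq\inf\left\{ \frac{a}{b_0''}\ \middle|\ \textrm{the class \eqref{class} is effective and}\ b_0''>0\right\}. \]

\begin{trm}\label{main}
There is an absolute constant $c>0$ such that, as $g\to\infty$,
\[ \frac{c}{g^2}\ \leq\ s''(g)\ \leq\ \left(\frac{12\pi^2}{(\log 2)^2}+o(1)\right)\frac{1}{g^2}. \]
\end{trm}

Both inequalities come from statements about the other boundary divisors as well. For $0\leq i\leq g-1$ we set
\[ L_i\coloneqq\max\{0,\ 2(g-i)\log 2-5\log g\}. \]

\begin{trm}\label{exist}
For every $g\geq3$, the following class is big on $\rr_g$:
\[ \lambda-\frac{1}{48\pi^2}\Big(L_0^2\,\delta_0''+\sum_{i=1}^{g-1}L_i^2\,\delta_i\Big). \]
\end{trm}

\begin{trm}\label{bound}
There is an absolute constant $M$ with the following property. If $g\geq 3$ and the class \eqref{class} is effective, then each of its coefficients $b_0',b_0'',b_0^{\mathrm{ram}},b_i,b_{i:g-i}$ is at most $Mg^2a$.
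\end{trm}

Hence, for large $g$, the non-negative vectors $(b_0'',b_1,\ldots,b_{\lfloor g/2\rfloor})$ for which $\lambda-b_0''\delta_0''-\sum b_i\delta_i$ is pseudoeffective form a region lying between two cubes with sides of order $g^2$. The first theorem is also explicit enough to be compared with the Prym-Brill-Noether divisor in moderate genus.

\begin{cor}\label{pbn}
For $r\geq10$ and $g=\frac{r(r+1)}{2}$, the divisor $\rr^r_g$ does not compute $s''(g)$. Its Wirtinger slope exceeds $s''(g)$ by a factor of order $g$.
\end{cor}

There is a dual statement for families of Prym curves.

\begin{cor}\label{sweep}
Let $g\geq3$. Every complete irreducible curve $B\subseteq\rr_g$ not contained in a certain proper closed subset satisfies
\[ \lambda\cdot B\geq \frac{L_0^2}{48\pi^2}\ \delta_0''\cdot B. \]
On the other hand, $\rr_g$ is swept out by curves $B$ with $\lambda\cdot B<2Mg^2\,\delta_0''\cdot B$.
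\end{cor}

For comparison, the full preimage $B$ of a sweeping curve in $\mm_g$ satisfies $\lambda\cdot B\geq\frac{4^g-1}{11}\,\delta_0''\cdot B$.

Our results give orders of magnitude only. We do not find the optimal constant in Theorem \ref{main}, and we do not identify the divisors of Theorem \ref{exist} geometrically. We do not determine the other two slopes, and we obtain no new case of the Kodaira dimension of $\cR_g$.

Section \ref{basic} collects the facts we need about the boundary. In Section \ref{count} we prove Theorem \ref{exist} by counting sections. The scheme of the count is that of Tai \cite{Tai} for Siegel modular forms, and the numerical input is Mirzakhani's work \cite{Mir07}, \cite{Mir13} on Weil-Petersson volumes. In Section \ref{annuli} we bound vanishing orders by a maximum principle. It is modelled on Siegel's argument for the vanishing of modular forms, see \cite{PY}, with moduli of annuli in place of lattice minima. The curvature of the Hodge bundle that enters here was studied by Forni \cite{For}. In Section \ref{curves} we show that, on a curve with no long annulus, every $\eta$ is represented by a single annulus of modulus at least a constant times $1/g$. The proofs are completed in Section \ref{final}.

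\section{Some basic properties of the boundary}\label{basic}

We work over $\mathbb{C}$, assume $g\geq3$ and put $n=3g-3$. We view $\rr_g$ as the normalization of the stack $\mm_g$ in the \'etale cover $\cR_g\to\mathcal{M}_g$. Its coarse space is the usual one, and all divisor classes are stack classes. We identify $\eta$ with a nonzero element of $H^1(C,\ZZ/2)$.

The divisor $\Delta_i$ parametrizes curves with a separating node such that $\eta$ is nontrivial only on the side of genus $i$. To treat $\Delta_0''$ and the $\Delta_i$ together, we write
\[ E_0\coloneqq\Delta_0'',\qquad E_i\coloneqq\Delta_i\quad(1\leq i\leq g-1), \]
and denote their classes by $\epsilon_0,\ldots,\epsilon_{g-1}$.

\begin{defi}
Let $[C,\eta]\in\cR_g$. An essential simple closed curve $\gamma\subseteq C$ has \emph{type} $0$ if $\eta$ is its Poincar\'e dual $\gamma^\vee$. It has \emph{type} $i\geq1$ if it bounds a subsurface of genus $i$ on whose complement $\eta$ is trivial.
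\end{defi}

Consider the deformation space of a stable curve, with smoothing parameters $t_1,\ldots,t_k$ and vanishing cycles $\gamma_1,\ldots,\gamma_k$. The Dehn twist about $\gamma_j$ acts by $\eta\mapsto\eta+\eta(\gamma_j)\gamma_j^\vee$, and the charts of $\rr_g$ over this space correspond to the orbits of these twists. The property that $\gamma_j$ has type $i$ is constant on an orbit. It holds exactly when the branch $t_j=0$ of the chart lies in $E_i$, and then $\pi$ is unramified at the generic points of that branch. By normality, a section vanishing to order $b$ along $E_i$ is divisible in the chart by the product of the $t_j^b$ over all $\gamma_j$ of type $i$.

\begin{lm}\label{koecher}
Suppose that the class \eqref{class} is effective. After replacing it by a positive multiple, there is a nonzero $F\in H^0(\rr_g,\lambda^{\otimes a})$ whose order along each boundary divisor is at least the corresponding coefficient.
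\end{lm}
\begin{proof}
Effectivity gives a rational section $F$ with these orders which is regular on $\cR_g$. The class $\lambda$ is semiample. It defines a birational morphism from $\rr_g$ to a normal projective variety, finite over the Satake compactification of the Jacobian locus. Since $g\geq3$, the boundary has image of codimension at least two. Hence a power of $F$ is regular on $\rr_g$, and so is $F$ by normality.
\end{proof}

Let $\kappa=12\lambda-\delta$ on $\mm_g$. We use the same letter for its pullback to $\rr_g$, and for the Arbarello-Cornalba class $\kappa_1$ on spaces of pointed curves. By \cite{CH}, the class $\kappa$ is ample and $\kappa-\lambda=11\lambda-\delta$ is nef. Therefore, on $\mm_g$,
\begin{equation}\label{deltakappa}
\delta\cdot\kappa^{n-1}\leq 11\,\kappa^n.
\end{equation}

Put $B_0=\mm_{g-1,2}$ and $B_i=\mm_{i,1}\times\mm_{g-i,1}$. The clutching map $B_i\to\mm_g$ has degree at most two onto its image and pulls $\kappa$ back to $\kappa$. Its conormal bundle is $\psi\coloneqq\psi_1+\psi_2$, which is nef and big.

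\begin{lm}\label{wp}
If $t\geq0$ and $L=2\pi\sqrt t$, then
\[ \int_{B_i}(\kappa+t\psi)^{n-1}\leq 22\,e^{L}\int_{\mm_g}\kappa^n. \]
\end{lm}
\begin{proof}
By \cite{Mir07}, the Weil-Petersson volumes are
\[ V_{h,k}(\ell_1,\ldots,\ell_k)=\int_{\mm_{h,k}}\exp\Big(2\pi^2\kappa+\frac12\sum\ell_j^2\psi_j\Big). \]
By \cite[Section 3]{Mir13}, for $\ell_j\geq 0$ they satisfy
\[ V_{h,k}(\ell_1,\ldots,\ell_k)\leq e^{(\ell_1+\cdots+\ell_k)/2}\,V_{h,k}(0,\ldots,0). \]
Multiplied by $(2\pi^2)^{n-1}/(n-1)!$, our integral equals $V_{g-1,2}(L,L)$ for $i=0$ and $V_{i,1}(L)V_{g-i,1}(L)$ for $i\geq 1$. So it is at most $e^L\int_{B_i}\kappa^{n-1}\leq 2e^L\,\delta\cdot\kappa^{n-1}$, and we apply \eqref{deltakappa}.
\end{proof}

\section{Counting sections}\label{count}

The space of sections of $m\kappa$ on $\rr_g$ is about $4^g$ times larger than on $\mm_g$. The number of conditions imposed by vanishing along $\Delta_0''$ does not acquire this factor.

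\begin{prop}\label{conditions}
Let $t>0$ be rational and $L=2\pi\sqrt t$. As $m\to\infty$ through sufficiently divisible integers, the sections vanishing to order at least $mt$ along $E_i$ have codimension at most
\[ \left(\frac{44\,n\,t\,4^ie^L}{4^g-1}+o(1)\right)h^0(\rr_g,m\kappa) \]
in $H^0(\rr_g,m\kappa)$.
\end{prop}
\begin{proof}
In $B_i\times_{\mm_g}\rr_g$, take the components on which the clutched node has type $i$. When $i\geq1$ we require $\eta$ to be nontrivial on the first factor. Let $\widetilde E_i$ be their normalization. It is finite over $B_i$, of degree $1$ if $i=0$ and $4^i-1$ otherwise. Its generic stabilizers have order at most two.

Suppose that a section $F$ vanishes to order at least $j$ along $E_i$, and let $s$ be a smoothing parameter of the clutched node. The expressions $(F/s^j)|_{s=0}\,(ds)^j$ glue to a regular section of $m\kappa+j\psi$ on $\widetilde E_i$. This section is zero exactly when $F$ vanishes to order at least $j+1$. Hence the codimension is at most
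\[ \sum_{0\leq j<mt}h^0(\widetilde E_i,m\kappa+j\psi). \]

Choose $e\geq1$ such that $e\psi$ has a nonzero section on $B_i$, and take $m$ with $e\mid mt$. If $\rho\in\{0,\ldots,e-1\}$ is the residue of $j$, multiplication by a power of this section gives
\[ h^0(\widetilde E_i,m\kappa+j\psi)\leq h^0\big(\widetilde E_i,m(\kappa+t\psi)+\rho\psi\big). \]
The class $\kappa+t\psi$ is ample, and $\rho$ takes finitely many values. By asymptotic Riemann-Roch on the coarse space and Lemma \ref{wp}, the right side is at most
\[ 2\cdot4^i\cdot22\,e^L\,\frac{m^{n-1}}{(n-1)!}\int_{\mm_g}\kappa^n+O(m^{n-2}). \]
The factor $2$ accounts for the generic stabilizer. The sum has $mt$ terms, and
\[ h^0(\rr_g,m\kappa)=(4^g-1)\frac{m^n}{n!}\int_{\mm_g}\kappa^n+O(m^{n-1}). \]
Dividing, we obtain the statement.
\end{proof}

\textbf{Proof of Theorem \ref{exist}:} For $3\leq g\leq7$ we have $4^g<g^5$, so all $L_i$ vanish, and $\lambda$ is big. Let $g\geq8$ and put $\theta_i=L_i^2/4\pi^2$. If $L_i>0$, then $4^ie^{L_i}=4^gg^{-5}$ and $\theta_i\leq g^2(\log2)^2/\pi^2<g^2/20$. Consequently
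\[ \frac{44\,n\,\theta_i\,4^ie^{L_i}}{4^g-1}<\frac{7}{g^2}. \]
There are at most $g$ such indices, so these quantities have sum less than $1$. This remains true when each positive $\theta_i$ is replaced by a slightly larger rational number $\theta_i'$. For the other indices put $\theta_i'=0$.

By Proposition \ref{conditions}, the sections of $m\kappa$ vanishing to order $m\theta_i'$ along every $E_i$ form a subspace whose dimension is at least a fixed positive fraction of $h^0(m\kappa)$. Thus $\kappa-\sum \theta_i'\epsilon_i$ is big, and so is $\kappa-\sum \theta_i\epsilon_i$. Adding the effective class $\pi^*\delta$ and dividing by $12$ gives the theorem. \hfill$\square$

\section{Annuli and the Hodge metric}\label{annuli}

An annulus has \emph{modulus} $y$ if it is biholomorphic to
\[ A_y\coloneqq\{z\in\mathbb{C}\mid |\im z|<y/2\}/\ZZ. \]
For an essential simple closed curve $\gamma\subseteq C$, let $\mu(\gamma)$ be the largest modulus of an embedded annulus with core isotopic to $\gamma$. This maximum is attained, see \cite{Str}. If $\ell(\gamma)$ is the hyperbolic length, comparison with the standard collar and with the annular cover gives
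\begin{equation}\label{maskit}
\frac{\pi}{\ell(\gamma)}-1\leq\mu(\gamma)\leq\frac{\pi}{\ell(\gamma)},
\end{equation}
see \cite{Mas}. We define functions on $\cR_g$ by
\[ \mu(C)\coloneqq\max_\gamma\mu(\gamma),\qquad \mu_i(C,\eta)\coloneqq\max_{\gamma\ \textrm{of type}\ i}\mu(\gamma). \]
The maxima exist by \eqref{maskit}. These functions are continuous, since a $K$-quasiconformal map changes moduli by a factor at most $K$.

We give $H^0(C,\omega_C)$ the norm $\|\omega\|^2=\frac{\sqrt{-1}}{2}\int_C\omega\wedge\overline\omega$, and $\lambda$ the induced Hodge metric. We use two standard facts about degenerations, see \cite{Fay} and \cite{Wol}. Let a smooth curve approach a stable curve with $k$ nodes, and put $T_j=-\log|t_j|$ for $1\leq j\leq k$. Then:
\begin{enumerate}
\item[(D1)] The logarithm of the norm of a local generator of $\lambda$ is $O(\log\sum T_j)$.
\item[(D2)] We have $\ell(\gamma_j)\sim2\pi^2/T_j$, and all other essential simple closed curves have length bounded below. By \eqref{maskit}, $\mu(\gamma_j)\sim T_j/2\pi$ and all other moduli remain bounded.
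\end{enumerate}

The next lemma bounds the curvature of $\lambda$ in the direction that stretches an annulus. The bound does not depend on the genus.

\begin{lm}\label{curv}
Let $A\subseteq C$ be an embedded annulus of modulus $y$. There is a holomorphic family of marked curves $C_w$, for $w$ near $0\in\mathbb{C}$, such that $C_0=C$ and $A$ has modulus $y+\im w$ in $C_w$. For every nowhere vanishing holomorphic section $\sigma$ of $\lambda$ over this family,
\[ \nabla^2\log\|\sigma\|\,\big|_{w=0}\ \geq\ -\frac12\left(\frac1{y^2}+\frac{\pi}{6y^3}\right), \]
where $\nabla^2$ is the Euclidean Laplacian in $w$.
\end{lm}
\begin{proof}
Identify $A$ with $A_y$ and write $z=x+\sqrt{-1}\,v$. Define $C_w$ by the Beltrami coefficient of the map $z\mapsto z+wv/y$ on $A$, extended by zero. This coefficient is holomorphic in $w$, and the new modulus of $A$ is $y+\im w$.

Let $\omega_1,\ldots,\omega_g$ be the normalized differentials and $\tau(w)$ the period matrix. At $w=0$, write $\omega_j=f_j\,dz$ on $A$. The Ahlfors-Rauch variational formula \cite{Ahl} gives
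\[ \tau_{jk}'(0)=Q(f_j,f_k),\qquad\textrm{where}\quad Q(f,h)\coloneqq\frac1y\int_Afh\,dx\,dv. \]
The matrix $Y=\im\tau$ is harmonic in $w$ and is the Gram matrix of the $\omega_j$. The function $\log\|\sigma\|-\frac12\log\det Y$ is harmonic. Hence
\[ \nabla^2\log\|\sigma\|=-\frac12\big\|Y^{-1/2}\,\tau'\,Y^{-1/2}\big\|^2_{\mathrm{HS}}. \]
At $w=0$, the norm on the right is the Hilbert-Schmidt norm of the bilinear form $Q$ on $H^0(C,\omega_C)$.

Restriction from $H^0(C,\omega_C)$ to the square integrable holomorphic forms on $A$ does not increase norms. So it suffices to bound the Hilbert-Schmidt norm of $Q$ on the latter space. The functions $e_p=e^{2\pi\sqrt{-1}pz}$, $p\in\ZZ$, give an orthogonal basis, with
\[ \|e_0\|^2=y,\qquad\|e_p\|^2=\frac{\sinh(2\pi py)}{2\pi p}\quad(p\neq0). \]
Moreover, $Q(e_p,e_q)$ is $1$ if $p+q=0$ and is $0$ otherwise. Since $s/\sinh s$ decreases for $s>0$,
\[ \|Q\|^2_{\mathrm{HS}}=\frac1{y^2}+\frac2{y^2}\sum_{p\geq1}\left(\frac{2\pi py}{\sinh 2\pi py}\right)^2\leq\frac1{y^2}+\frac1{\pi y^3}\int_0^\infty\frac{s^2\,ds}{\sinh^2s}. \]
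The last integral equals $\pi^2/6$.
\end{proof}

\begin{prop}\label{maxprinciple}
Fix $0\leq i\leq g-1$ and $y_0>0$. Assume that every $[C,\eta]\in\cR_g$ satisfies $\mu(C)>3$ or $\mu_i(C,\eta)>y_0$. If a nonzero section $F$ of $\lambda^{\otimes a}$ on $\rr_g$ vanishes to order $b$ along $E_i$, then
\[ b\leq\frac{13}{2\pi}\left(\frac1{y_0}+\frac1{2y_0^2}\right)a. \]
\end{prop}
\begin{proof}
As $\lambda$ is big, we have $a\geq0$, and $F$ is constant if $a=0$. So let $a>0$, and assume that the inequality fails.

We first make the section vanish on the whole boundary. Since $\kappa$ is ample, for some $e\geq1$ there is a nonzero section $G$ of $12e\lambda$ on $\mm_g$ vanishing to order at least $e$ along $\delta$. Consider the upper semicontinuous function
\[ u\coloneqq\frac1{13ae}\log\big\|F^e(\pi^*G)^a\big\|\colon\cR_g\to[-\infty,\infty). \]
As we approach a boundary point, (D1) gives
\begin{equation}\label{decay}
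u\leq-\frac1{13}\sum_jT_j-\frac{b}{13a}\sum_{\gamma_j\ \textrm{of type}\ i}T_j+O\Big(\log\sum_jT_j\Big).
\end{equation}

For $h>0$, define $\varphi_h(y)=0$ if $y\leq h$, and
\[ \varphi_h(y)=\int_h^y(y-s)\left(\frac1{s^2}+\frac1{s^3}\right)ds\quad\textrm{if}\ y>h. \]
This function is nondecreasing and satisfies $0\leq\varphi_h(y)\leq\big(\frac1h+\frac1{2h^2}\big)y$. For $y>h$ it is positive and smooth, with $\varphi_h''(y)=y^{-2}+y^{-3}$. Put
\[ U\coloneqq u+\max\{\varphi_3(\mu),\ \varphi_{y_0}(\mu_i)\}. \]
We have $\frac13+\frac1{18}<\frac{2\pi}{13}$, and by assumption $\frac1{y_0}+\frac1{2y_0^2}<\frac{2\pi b}{13a}$. Together with (D2) and \eqref{decay}, these inequalities show that $U$ tends to $-\infty$ at every boundary point. Hence $U$ has a finite maximum at some $[C,\eta]\in\cR_g$, where $F$ and $G$ do not vanish.

By hypothesis, the larger of $\varphi_3(\mu)$ and $\varphi_{y_0}(\mu_i)$ is positive at this point. Write it as $\varphi_h(y)$, where $y>h$ is the value of $\mu$ or of $\mu_i$. Choose an annulus of modulus $y$, of type $i$ in the second case, and form the family $C_w$ of Lemma \ref{curv}. The marking transports $\eta$ and preserves the type of the annulus. Since $\varphi_h$ is nondecreasing,
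\[ u(C_w,\eta)+\varphi_h(y+\im w)\leq U(C_w,\eta)\leq U(C,\eta), \]
with equality at $w=0$. The left side is smooth near $0$ and has a maximum there. But by Lemma \ref{curv}, its Laplacian at $0$ is at least
\[ -\frac12\left(\frac1{y^2}+\frac\pi{6y^3}\right)+\frac1{y^2}+\frac1{y^3}>0. \]
This is a contradiction.
\end{proof}

\section{Annuli of a prescribed type}\label{curves}

We now verify the hypothesis of Proposition \ref{maxprinciple} with $y_0$ of order $1/g$. A class $\eta$ is easily represented by a union of disjoint curves. We need a connected representative, since pinching several curves need not lead to $\Delta_0''$.

A \emph{$(K,N)$-triangulation} of $C$ is a simplicial triangulation with at most $N$ triangles, together with a $K$-quasiconformal identification of $C$ with the surface obtained by making every triangle a unit equilateral one. In this section, $K_j$ and $N_j$ denote absolute constants.

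\begin{lm}\label{collar}
Let $\Gamma$ be a nonempty subgraph of the $1$-skeleton of a $(K,N)$-triangulation. Each boundary component of a regular neighbourhood of $\Gamma$ is the core of an embedded annulus of modulus at least $c_1/(KN)$, where $c_1>0$ is absolute.
\end{lm}
\begin{proof}
Let $f$ be the function which is affine on the triangles of the barycentric subdivision, equals $0$ at its vertices lying on $\Gamma$, and equals $1$ at its other vertices. Then $f^{-1}[0,\frac12]$ is a regular neighbourhood of $\Gamma$, and $f^{-1}(0,1)$ is homeomorphic to $f^{-1}(\frac12)\times(0,1)$.

Let $A$ be one of these annuli. On the equilateral surface $|\nabla f|$ is bounded by an absolute constant. In the conformal metric $|\nabla f|\,|dz|$, the area of $A$ is therefore $O(N)$, while every arc crossing $A$ has length at least $1$. The modulus of $A$ is the extremal length of the crossing arcs, so it is at least $c_1/N$. Passing to $C$ loses a factor at most $K$.
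\end{proof}

\begin{lm}\label{simple}
If $\mu(C)\leq3$ and $\eta\neq0$, then $C$ has a $(K_1,N_1g)$-triangulation whose $1$-skeleton contains a simple closed curve of type $0$.
\end{lm}
\begin{proof}
By \eqref{maskit}, the systole of $C$ is at least $\pi/4$. Choose a maximal $\frac1{20}$-separated subset of $C$, and subdivide the cells of its Delaunay decomposition by diagonals. The resulting geodesic triangles have sides at least $\frac1{20}$ and circumradius at most $\frac1{20}$. Such triangles form a compact family of nondegenerate shapes. Their areas are thus bounded below, and each admits a uniformly bi-Lipschitz map to the unit equilateral triangle which is proportional to arc length on the sides. Since $C$ has area $4\pi(g-1)$, we obtain a $(K_0,N_0g)$-triangulation.

Represent $\eta$ by a simplicial cocycle. In each triangle it takes the value $1$ on zero or two sides, and in the second case we join the midpoints of these sides. This gives disjoint simple closed curves whose union is Poincar\'e dual to $\eta$. Add the boundary of a small polygonal disc around each vertex, and call the resulting multicurve $Z$. It is still dual to $\eta$.

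Outside the small discs, $Z$ cuts each edge into one or two arcs with endpoints on $Z$. Where two such arcs meet at a midpoint, displace their ends slightly along $Z$ to make them disjoint. Consider the graph whose vertices are the components of $Z$ and whose edges are these arcs. It is connected, because the $1$-skeleton is connected and every component of $Z$ crosses an edge.

Choose a spanning tree of this graph, and perform a band sum along each of its arcs. Each band joins two different components and preserves the homology class modulo $2$. The result is a single simple closed curve $\gamma$ with $\gamma^\vee=\eta$.

Each edge carries at most two bands. We can therefore draw $\gamma$ so that its intersection with every equilateral triangle belongs to a fixed finite list of polygonal patterns. Subdivide the triangles linearly and compatibly along the edges so that $\gamma$ lies in the $1$-skeleton. Only finitely many subdivisions of a triangle are needed. Hence the number of triangles and the dilatation grow by absolute factors.
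\end{proof}

\begin{prop}\label{modulus}
There is an absolute constant $c_2>0$ such that, if $[C,\eta]\in\cR_g$ and $\mu(C)\leq3$, then $\mu_i(C,\eta)>c_2/g$ for all $0\leq i\leq g-1$.
\end{prop}
\begin{proof}
Take the triangulation and the curve $\gamma$ of Lemma \ref{simple}. For $i=0$, apply Lemma \ref{collar} to $\Gamma=\gamma$.

For $i\geq1$, we construct a connected subgraph $\Gamma\supseteq\gamma$ whose regular neighbourhood has genus $i$ and one boundary component. The class $\eta=\gamma^\vee$ is trivial outside this neighbourhood, so the boundary has type $i$, and Lemma \ref{collar} finishes the proof.

Start by attaching trees to $\gamma$ until $\Gamma$ contains every vertex. Its neighbourhood is still an annulus. Let $\Sigma$ be the surface obtained by cutting $C$ along $\Gamma$. It is connected because $\eta\neq0$, and all vertices of its triangulation lie on $\partial\Sigma$. We enlarge $\Gamma$ by alternating two moves, both of which preserve these two properties.
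\begin{itemize}
\item Suppose that $\partial\Sigma$ has two components. Since the $1$-skeleton of $\Sigma$ is connected, some interior edge joins them. Add it to $\Gamma$. The boundary becomes connected, and the genus of the neighbourhood increases by one.
\item Suppose that $\partial\Sigma$ is connected and the neighbourhood has genus less than $g$. Then $\Sigma$ is not a disc, so its dual graph is not a tree and some interior edge does not separate $\Sigma$. Add it to $\Gamma$. The boundary now has two components, and the genus of the neighbourhood is unchanged.
\end{itemize}
We stop after the first move has been applied $i$ times.
\end{proof}

\section{The Wirtinger slope and sweeping families}\label{final}

\textbf{Proof of Theorem \ref{bound}:} By Proposition \ref{modulus}, we may apply Proposition \ref{maxprinciple} with $y_0=c_2/g$. Thus there is an absolute constant $M_0$ such that every nonzero section of $\lambda^{\otimes a}$ on $\rr_g$ has order at most $M_0g^2a$ along each $E_i$. Applying this to the section $F$ of Lemma \ref{koecher} bounds $b_0''$ and all $b_i$.

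Let $\Delta$ be one of $\Delta_0'$, $\Delta_0^{\mathrm{ram}}$, $\Delta_{i:g-i}$, and let $b$ be the order of $F$ along it. The degree $d$ of $\Delta$ over its image is respectively
\[ 2^{2g-1}-2,\qquad2^{2g-2},\qquad(4^i-1)(4^{g-i}-1). \]
In each case $d\geq(4^g-1)/4$. The norm of $F$ is a nonzero section of $\lambda^{\otimes(4^g-1)a}$ on $\mm_g$, of order at least $db$ along $\pi(\Delta)$. Its pullback to $\rr_g$ has order at least $db$ along $E_0$ in the first two cases, and along $E_i$ in the third. Hence $db\leq M_0g^2(4^g-1)a$, and the theorem holds with $M=4M_0$. \hfill$\square$

\medskip
\textbf{Proof of Theorem \ref{main}:} Theorem \ref{bound} gives $s''(g)\geq1/(Mg^2)$. By Theorem \ref{exist}, the class $\lambda-\frac{L_0^2}{48\pi^2}\delta_0''$ is big. So, for $g\geq8$,
\begin{equation}\label{explicit}
s''(g)\leq\frac{48\pi^2}{(2g\log2-5\log g)^2},
\end{equation}
which has the stated asymptotics. \hfill$\square$

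\medskip
\textbf{Proof of Corollary \ref{pbn}:} By \eqref{explicit} and \cite[Theorem 1.1]{Bud}, the first claim follows from
\[ \frac{L_0^2}{48\pi^2}>\frac{g^2-g+2}{8(g+1)}. \]
For $r=10$ and $g=55$, the left side is larger than $6.66$ and the right side is smaller than $6.64$. In general the right side is less than $g/8$. The quotient $L_0^2/(48\pi^2g)$ increases for $g\geq60$ and exceeds $1/8$ at $g=60$. This covers $r\geq11$. The second claim follows from Theorem \ref{main}. \hfill$\square$

\medskip
\textbf{Proof of Corollary \ref{sweep}:} Bigness is an open condition, so $\lambda-t\delta_0''$ is represented by an effective $\mathbb{Q}$-divisor $D$ for some rational $t\geq L_0^2/48\pi^2$. A curve not contained in $\mathrm{Supp}(D)\cup\Delta_0''$ meets both divisors non-negatively. This is the first assertion.

The class $\lambda-2Mg^2\delta_0''$ is not pseudoeffective. Otherwise, adding $\frac12\lambda$ would make it big, contradicting Theorem \ref{bound}. By \cite{BDPP}, a divisor class on a smooth projective variety which is not pseudoeffective has negative degree on some covering family of curves. We apply this on a resolution of $\rr_g$ and take the images of the curves. \hfill$\square$

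\begin{thebibliography}{BDPP13}

\bibitem[Ahl60]{Ahl} L.~Ahlfors. The complex analytic structure of the space of closed Riemann surfaces. In {\em Analytic Functions}, pages 45--66. Princeton University Press, 1960.

\bibitem[BCF04]{BCF} E.~Ballico, C.~Casagrande, and C.~Fontanari. Moduli of Prym curves. {\em Documenta Mathematica}, \textbf{9}:265--281, 2004.

\bibitem[BDPP13]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell. The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. {\em Journal of Algebraic Geometry}, \textbf{22}:201--248, 2013.

\bibitem[Bea77]{Bea} A.~Beauville. Prym varieties and the Schottky problem. {\em Inventiones mathematicae}, \textbf{41}:149--196, 1977.

\bibitem[Bru16]{Bru} G.~Bruns. $\overline{\mathcal R}_{15}$ is of general type. {\em Algebra \& Number Theory}, \textbf{10}:1949--1964, 2016.

\bibitem[Bud24]{Bud} A.~Bud. The class of the Prym-Brill-Noether divisor. {\em arXiv preprint}, 2024.

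\bibitem[CH88]{CH} M.~Cornalba and J.~Harris. Divisor classes associated to families of stable varieties, with applications to the moduli space of curves. {\em Annales scientifiques de l'\'Ecole Normale Sup\'erieure}, \textbf{21}:455--475, 1988.

\bibitem[Fay73]{Fay} J.~Fay. {\em Theta functions on Riemann surfaces}. Lecture Notes in Mathematics 352. Springer, 1973.

\bibitem[FJP24]{FJP} G.~Farkas, D.~Jensen, and S.~Payne. The non-abelian Brill-Noether divisor on $\overline{\mathcal M}_{13}$ and the Kodaira dimension of $\overline{\mathcal R}_{13}$. {\em Geometry \& Topology}, \textbf{28}:803--866, 2024.

\bibitem[FL10]{FL} G.~Farkas and K.~Ludwig. The Kodaira dimension of the moduli space of Prym varieties. {\em Journal of the European Mathematical Society}, \textbf{12}:755--795, 2010.

\bibitem[For02]{For} G.~Forni. Deviation of ergodic averages for area-preserving flows on surfaces of higher genus. {\em Annals of Mathematics}, \textbf{155}:1--103, 2002.

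\bibitem[HM90]{HM} J.~Harris and I.~Morrison. Slopes of effective divisors on the moduli space of stable curves. {\em Inventiones mathematicae}, \textbf{99}:321--355, 1990.

\bibitem[Mas85]{Mas} B.~Maskit. Comparison of hyperbolic and extremal lengths. {\em Annales Academiae Scientiarum Fennicae, Series A I}, \textbf{10}:381--386, 1985.

\bibitem[Mir07]{Mir07} M.~Mirzakhani. Weil-Petersson volumes and intersection theory on the moduli space of curves. {\em Journal of the American Mathematical Society}, \textbf{20}:1--23, 2007.

\bibitem[Mir13]{Mir13} M.~Mirzakhani. Growth of Weil-Petersson volumes and random hyperbolic surfaces of large genus. {\em Journal of Differential Geometry}, \textbf{94}:267--300, 2013.

\bibitem[Mum74]{Mum} D.~Mumford. Prym varieties I. In {\em Contributions to analysis}, pages 325--350. Academic Press, 1974.

\bibitem[Pan12]{Pan} R.~Pandharipande. Descendent bounds for effective divisors on $\overline{M}_g$. {\em Journal of Algebraic Geometry}, \textbf{21}:299--303, 2012.

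\bibitem[PY00]{PY} C.~Poor and D.~Yuen. Linear dependence among Siegel modular forms. {\em Mathematische Annalen}, \textbf{318}:205--234, 2000.

\bibitem[Str84]{Str} K.~Strebel. {\em Quadratic differentials}. Springer, 1984.

\bibitem[Tai82]{Tai} Y.-S.~Tai. On the Kodaira dimension of the moduli space of abelian varieties. {\em Inventiones mathematicae}, \textbf{68}:425--439, 1982.

\bibitem[Wol90]{Wol} S.~Wolpert. The hyperbolic metric and the geometry of the universal curve. {\em Journal of Differential Geometry}, \textbf{31}:417--472, 1990.

\end{thebibliography}
\end{document}
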